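\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title{\textbf{The absolute of nilpotent groups:\\ a universality theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheoremstyle{numfirst}{\topsep}{\topsep}{\itshape}{}{\bfseries}{}{ }
{\thmnumber{#2.~}\thmname{#1}\thmnote{ #3}.}
\theoremstyle{numfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\FN{\mathcal N}
\newcommand\Ab{\mathscr A}
\newcommand\ad{\operatorname{ad}}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\begin{document}
\maketitle

\begin{abstract}
We show that the problem of describing the absolute of a nilpotent group contains the problem of describing the central measures of an arbitrary graded graph. The absolute of a group with a finite system of generators is the set of ergodic central measures on the infinite paths of its Cayley graph. Vershik and Malyutin proved that for a commutative group it is a closed disk of Bernoulli measures, and proposed nilpotent groups as the next case. Our main result concerns all noncommutative free nilpotent groups, with finitely many exceptions, and their standard generators: every metrizable Choquet simplex is a closed face of the simplex of central measures. This happens already in nilpotency class two. The same holds, for suitable generators, in every finitely generated torsion-free nilpotent group of sufficiently large class. Topologically, such an absolute contains a closed copy of every Polish space, and in particular of the absolute of every finitely generated group.
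\end{abstract}

\section{Introduction}

Many classification problems of probability and representation theory ask for the central measures of a graded graph, that is, for the measures on infinite paths under which all finite paths with a common endpoint are equally likely. For a general graph there is no reasonable answer, since the central measures can form any metrizable Choquet simplex. For a graph of algebraic origin one expects an explicit list, as in the theorems of de Finetti and Thoma.

A group with a finite system of generators gives such a graph, whose vertices at level~$n$ are the products of $n$ generators. \emph{The set of its ergodic central measures, with the weak topology, is the absolute of the group.} Vershik and Malyutin~\cite{VM1} proved that the absolute of a commutative group consists of Bernoulli measures and is a closed disk. They proposed to describe next the absolute of nilpotent groups, and this is the problem considered here.

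The following is known. By the theorem of Margulis~\cite{Mar}, in the form given in~\cite{VM2}, the main part of the absolute of a nilpotent group (the measures of full support) is the same as for its abelianization. So the problem concerns the degenerate part. For the Heisenberg group with standard generators, an explicit description was announced in~\cite{VM2}. Benoist~\cite{B1,B2} found all extremal nonnegative harmonic functions for finitely supported measures on this group: up to a factor, they are characters or translates of functions induced from characters. He also showed in~\cite{B2} that this statement fails for a nilpotent group of Hirsch length~$4$. Our use of words with rapidly growing gaps follows that example.

Let us say what we mean by a negative solution of the problem. We call a group with a system of generators \emph{universal} if the simplex of central measures of \emph{every} graded graph is a closed face of its simplex of central measures. A description of the absolute of one universal group would include a description of the absolute of every finitely generated group, and of the traces of every unital AF algebra.

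The key result is Theorem~\ref{th:free}: \emph{the free nilpotent group of rank $r\ge2$ and class $d\ge2$, with its standard generators, is universal as soon as $r\ge8$ or $d\ge6$.} Thus the case of class one, settled in~\cite{VM1}, is the only class in which the absolute always has a finite-dimensional description. By Theorem~\ref{th:general}, every finitely generated torsion-free nilpotent group of large class becomes universal when three suitable elements and their inverses are added to any system of generators. All these graphs have polynomial growth, and the main parts of their absolutes are disks.

The proof has two steps. First we construct infinite words that are rigid: the relations of the group cannot change them except at prescribed places, and the changes at different places interact only through a conserved central element. Then we encode an arbitrary graph in this conservation law.

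Section~\ref{sec:def} fixes the definitions. In Section~\ref{sec:main} we state the theorems, reduce them to two propositions, and work out the simplest example. Topological consequences are drawn in Section~\ref{sec:top}. The two propositions are proved in Sections~\ref{sec:sums} and~\ref{sec:words}. In Section~\ref{sec:adic} we show that the adic shift of a single nilpotent group realizes all ergodic automorphisms.

\section{Necessary definitions}
\label{sec:def}

A \emph{branching graph} $\Gamma$ has finite levels $\Gamma_0,\Gamma_1,\dots$, where $\Gamma_0$ is a single root, and finite sets $E_n$ of edges from $\Gamma_{n-1}$ to $\Gamma_n$. An edge $e$ goes from $e^-$ to $e^+$, and multiple edges are allowed. Every vertex lies on an infinite path starting at the root. The simplex of central probability measures on these paths is denoted by $\Sigma(\Gamma)$.

Let $S$ be a finite subset of a group $G$, regarded as an alphabet. Two words are \emph{equivalent} if they have the same length and represent the same element of~$G$. A probability measure on $S^\N$ is \emph{central} if equivalent words determine cylinders of equal measure. These measures form a simplex $\Sigma_S(G)$, and the \emph{absolute} $\Ab_S(G)$ is the set of its extreme points. In the terminology of~\cite{VM1}, this is the absolute of the (semi)group generated by $S$, and the equivalence classes are the vertices of the dynamic graph.

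The pair $(G,S)$ is \emph{universal} if, for every branching graph $\Gamma$, the simplex $\Sigma(\Gamma)$ is affinely homeomorphic to a closed face of $\Sigma_S(G)$.

A closed subset of $S^\N$ is \emph{saturated} if it is preserved when an initial word is replaced by an equivalent one. The central measures carried by such a set form a closed face. We will use the following observation.

\begin{itemize}
\item[(F)] Let $T\subset S$, and let a homomorphism $\ell\colon G\to\R$ be constant on $T$ and strictly smaller on $S\setminus T$. Then $T^\N$ is saturated. Hence, if $(G,T)$ is universal, so is $(G,S)$.
\end{itemize}

Let $\FN_{r,d}$ be the free nilpotent group of rank $r$ and class $d$, with lower central series $\gamma_1\supset\dots\supset\gamma_d\supset\gamma_{d+1}=1$. We put $[g,h]=g^{-1}h^{-1}gh$. For words in the free generators, $U\equiv_kV$ means that $U=V$ modulo $\gamma_{k+1}$; the relation $\equiv_0$ always holds. By $|U|_w$ we denote the number of occurrences of $w$ in $U$ as a subsequence of not necessarily consecutive letters. We need four standard facts (see~\cite{Re} for the Magnus expansion and free Lie algebras).

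\begin{itemize}
\item[(N1)] If $U\equiv_kV$, then $|U|_w=|V|_w$ for all $w$ of length at most $k$. The relation $\equiv_k$ is preserved when a letter is deleted everywhere, or is replaced everywhere by another letter.

\item[(N2)] Let $t$ be a free generator of $\FN_{r,k}$, and let $\delta\notin\gamma_k$ have exponent sum zero in $t$. Then the elements $t^n\delta t^{-n}$, $n\in\Z$, are pairwise distinct. This follows by taking logarithms, since in a free Lie algebra a nonzero element commutes only with its multiples.

\item[(N3)] Let $U_0,V_0$ be two different letters, and put $U_{k+1}=U_kV_k$, $V_{k+1}=V_kU_k$. For $d\ge2$, the \emph{Thue--Morse words} $U=U_{d-2}$, $V=V_{d-2}$ satisfy
$$U\equiv_{d-2}V,\qquad U\not\equiv_{d-1}V,\qquad UV\equiv_{d-1}VU.$$
Indeed, $\delta_k=U_kV_k^{-1}$ satisfies $\delta_{k+1}=\delta_kV_k\delta_k^{-1}V_k^{-1}$, so by induction $\delta_k\in\gamma_{k+1}\setminus\gamma_{k+2}$ for $k<d$. These are instances of Mal'cev's semigroup identities~\cite{Mal}.

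\item[(N4)] If $g,g',h,h',t\in\FN_{r,d}$ and $\delta=h'h^{-1}\in\gamma_{d-1}$, then $[t,\delta]$ is central, and therefore
$$g't^Nh'=g'h'(gh)^{-1}\cdot gt^Nh\cdot[t,\delta]^N.$$
\end{itemize}

\section{The absolute of nilpotent groups and semigroups}
\label{sec:main}

\begin{theorem}[(on free nilpotent groups)]
\label{th:free}
Let $r,d\ge2$, and assume that $r\ge8$ or $d\ge6$. Let $S$ be the set of free generators of $\FN_{r,d}$, with or without their inverses. Then $(\FN_{r,d},S)$ is universal.

More generally, let $S\subset\FN_{r,d}$ be finite, and let $\Pi\subset\R^r$ be the convex hull of its image in the abelianization. Assume that exactly $k$ elements of $S$ project to some face of $\Pi$, and that their projections are linearly independent. If $k=8$, or if $k=2$ and $d\ge6$, then $(\FN_{r,d},S)$ is universal.
\end{theorem}

The second part covers all systems of generators in general position.

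\begin{theorem}[(on arbitrary nilpotent groups)]
\label{th:general}
There is a constant $d_0$ with the following property. Let $G$ be a finitely generated torsion-free nilpotent group.

{\rm(a)} If the class of $G$ is at least $d_0$, then every finite subset of $G$ becomes universal after adding three suitable elements and their inverses. This also holds for the unitriangular groups $\mathrm{UT}_n(\Z)$, $n\ge8$.

{\rm(b)} If $G$ is not commutative, then every finite subset of the direct power $G^{29}$ becomes universal after adding eight suitable elements and their inverses.
\end{theorem}

\subsection{Reduction to switches}

Let $T$ be a finite subset of a group $G$. Let $A$ and $B$ be central subgroups of $G$ that are free abelian of finite rank and intersect trivially. We write them additively. A \emph{switch} over $T$ consists of a finite set $\Xi$ of \emph{states}, a nonconstant map $\alpha\colon\Xi\to A$, a map $\beta\colon\Xi\to B$, an integer $N_0\ge1$, and words $W_N(\sigma)$ over $T$, for $N\ge N_0$ and $\sigma\in\Xi$. For each $N$, these words must be pairwise distinct, have the same length, and satisfy
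\begin{equation}
\label{eq:switch}
W_N(\sigma)=g_N\cdot\bigl(N\alpha(\sigma)+\beta(\sigma)\bigr)\quad\text{in }G,
\end{equation}
where $g_N$ does not depend on $\sigma$.

For a sequence $N_1,N_2,\ldots\ge N_0$, let $\Phi\subset A$ be the set of all finite sums
$$\sum_jN_j\bigl(\alpha(\sigma_j)-\alpha(\sigma_j')\bigr),\qquad\sigma_j,\sigma_j'\in\Xi.$$
Note that $\Phi=-\Phi$. The sequence is \emph{sparse} if, for all finite sets $F\subset A$ and $Z\subset A\setminus\{0\}$, there are infinitely many $n\in\N$ with $nZ\cap(F+\Phi)=\emptyset$.

The switch is \emph{rigid} if for every sparse sequence there are words $Q_1,Q_2,\dots$ over $T$, called \emph{separators}, such that for every $j$ the set of words
\begin{equation}
\label{eq:frame}
Q_1W_{N_1}(\sigma_1)\,Q_2W_{N_2}(\sigma_2)\cdots Q_jW_{N_j}(\sigma_j),\qquad\sigma_1,\dots,\sigma_j\in\Xi,
\end{equation}
is a union of equivalence classes of words over $T$. By~\eqref{eq:switch}, two words of this set are equivalent if and only if they have the same values of the two sums
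\begin{equation}
\label{eq:charges}
\sum_{i\le j}N_i\alpha(\sigma_i)\qquad\text{and}\qquad\sum_{i\le j}\beta(\sigma_i).
\end{equation}

\begin{proposition}
\label{pr:sums}
If there is a rigid switch over $T$, then $(G,T)$ is universal.
\end{proposition}

\begin{proposition}
\label{pr:words}
There is a rigid switch over the free generators of $\FN_{8,d}$ for every $d\ge2$, and over the free generators of $\FN_{2,d}$ for every $d\ge6$.
\end{proposition}

\paragraph{Example.}
The simplest rigid switch we know lives in the nilpotent group $K=\bigl(\Z[u]/(u-1)^7\bigr)\rtimes\Z$, with multiplication $(f,n)(f',n')=(f+u^nf',n+n')$. The alphabet is
$$a=(0,1),\qquad b=(1,1),\qquad b'=(1+(u-1)^5,1).$$
Number the places of a word of length $n$ from $0$ to $n-1$. Let $X$ be the set of places occupied by $b$ or $b'$, and let $X'\subset X$ be the set of places occupied by $b'$. The word represents the element
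$$\Bigl(\sum_{x\in X}u^x+(u-1)^5\sum_{x\in X'}u^x,\ n\Bigr).$$
So equivalent words have the same power sums $\sum_{x\in X}x^k$, $0\le k\le4$. If they also have the same set $X$, then they have the same $\sum_{x\in X'}x$. The words
$$W_N(0)=b'a^{N-1}b,\qquad W_N(1)=ba^{N-1}b'$$
form a switch with $A=\Z\,(u-1)^6\cong\Z$, $\alpha(\sigma)=\sigma$, and $B=0$. Let us prove that it is rigid.

Fix a finite set $X_0\subset\Z$ and $N\ge1$. We claim that \emph{for all large $t$, every finite set $X\subset\Z$ with the same power sums of degrees $0,\dots,4$ as $X_0\cup\{t,t+N\}$ contains $t$ and $t+N$.} Indeed, $\sum_{x\in X}x^2(x-t)^2\le Ct^2$, with $C$ independent of $t$. One of the numbers $|x|$, $|x-t|$ is at least $t/2$, so the other is at most $2\sqrt C$. Thus $X=X_1\sqcup(t+X_2)$, with finitely many possible pairs $(X_1,X_2)$. For each pair, the equality of the sums of cubes is a polynomial equation in $t$. If $t$ is large, it can hold only if it holds identically. The coefficients of $t^3,t^2,t$ then show that $X_2$ has two elements, with sum $N$ and sum of squares $N^2$. Hence $X_2=\{0,N\}$.

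Given a sparse sequence, we take powers of $a$ as separators, so that the $i$th switch occupies the places from $t_i$ to $t_i+N_i$. We choose $t_i$ successively. We take it large enough for the claim to apply with $X_0=\bigcup_{l<i}\{t_l,t_l+N_l\}$, and, using sparseness, such that
\begin{equation}
\label{eq:ti}
\pm t_i\notin\Phi+\Bigl\{\sum_{l<i}\epsilon_lt_l:\ \epsilon_l\in\{-1,0,1\}\Bigr\}.
\end{equation}
Let $Y$ be equivalent to a word~\eqref{eq:frame}. Applying the claim to the pairs $\{t_i,t_i+N_i\}$, from the last to the first, we see that $Y$ has the same set $X$. Let $1+\epsilon_i$ be the number of letters $b'$ of $Y$ in the $i$th pair. Comparing the sums over $X'$ gives $\sum_i\epsilon_it_i\in\Phi$. By~\eqref{eq:ti}, there is no last index with $\epsilon_i\ne0$. So all $\epsilon_i$ vanish, and $Y$ has the form~\eqref{eq:frame}.

\begin{proof}[Proof of Theorem~{\rm\ref{th:free}}]
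The first assertion is a special case of the second. Let $T$ consist of the $k$ elements that project to the face. Their logarithms are part of a system of free generators of the rational Lie algebra of $\FN_{r,d}$. Hence $T$ freely generates a copy of $\FN_{k,d}$. Now apply Propositions~\ref{pr:words} and~\ref{pr:sums}, and then (F) with a linear functional that defines the face.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th:general}}]
(a) It is enough to find a homomorphism $\ell\colon G\to\R$, an element $g$ with $\ell(g)>0$, a commutative subgroup $M\subset\ker\ell$ normalized by $g$, and an element $m\in M$ such that, in module notation,
\begin{equation}
\label{eq:jordan}
(g-1)^6m\ne0,\qquad(g-1)^7m=0.
\end{equation}
Indeed, since $M$ is torsion-free, these conditions are preserved when $g$ is replaced by a positive power. So we may assume that $\ell(g)$ exceeds the values of $\ell$ on the given finite set. The elements $g$ and $m$ generate a copy of $K$, in which $\ell(a)=\ell(b)=\ell(b')=\ell(g)$. The Example, Proposition~\ref{pr:sums}, and (F) then give the result.

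In $\mathrm{UT}_8(\Z)\subset\mathrm{UT}_n(\Z)$, let $g$ be the unipotent Jordan block of size $7$ in the upper left corner, let $M\cong\Z^7$ be the eighth column, and let $\ell$ be the entry $(1,2)$.

In general, let $\mathfrak g$ be the rational Lie algebra of $G$. By Zelmanov's theorem~\cite{Z}, a Lie algebra of characteristic zero satisfying the identity $(\ad x)^n=0$ is nilpotent, of class bounded in terms of $n$. Let $d_0$ exceed this bound for $n=20$. Then $(\ad x)^{20}\ne0$ on a nonempty Zariski open set, and we choose such an $x$ outside $[\mathfrak g,\mathfrak g]$.

Let $\mathfrak a$ be a maximal commutative ideal of $\mathfrak g$. Since $\mathfrak g$ is nilpotent, $\mathfrak a$ is its own centralizer. Suppose that $(\ad x)^7\mathfrak a=0$. By the binomial formula, $(\ad x)^{13}y$ then acts trivially on $\mathfrak a$ for every $y\in\mathfrak g$, and so it lies in $\mathfrak a$. This gives $(\ad x)^{20}=0$, a contradiction. Hence there is $v\in[x,\mathfrak a]$ with $(\ad x)^6v\ne0$ and $(\ad x)^7v=0$.

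After multiplying $x$ and $v$ by positive integers, we may assume that $g=\exp x$ and $m=\exp v$ lie in $G$. Take $M=G\cap\exp(\mathfrak a\cap[\mathfrak g,\mathfrak g])$, and let $\ell$ come from a functional on $\mathfrak g/[\mathfrak g,\mathfrak g]$ that is positive at $x$. Then~\eqref{eq:jordan} holds.

(b) A noncommutative torsion-free nilpotent group contains $\FN_{2,2}$. The retractions of $\FN_{8,2}$ onto its $28$ pairs of generators embed it into $(\FN_{2,2})^{28}\subset G^{28}$. Choose a nonzero homomorphism $\ell\colon G\to\Z$, and give all eight generators the same $29$th coordinate $g$, with $\ell(g)$ large. This does not change the equivalence of words. Apply Theorem~\ref{th:free} and~(F).
\end{proof}

\paragraph{Comments.}
1. Theorem~\ref{th:free} leaves out the $24$ groups with $2\le r\le7$ and $2\le d\le5$. One of them is the Heisenberg group. We do not decide the other $23$ cases, and we have not tried to optimize the constants.

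2. All the measures that we construct are degenerate, in agreement with Margulis' theorem.

3. A different kind of complexity of positive words in nilpotent groups is known from the undecidability of the knapsack problem~\cite{KLZ}. That result concerns finite words and rests on Hilbert's tenth problem, which we do not use.

\section{The topology of the absolute of nilpotent groups}
\label{sec:top}

The absolute of a finitely generated commutative semigroup is a compact subset of a finite-dimensional simplex~\cite{VM1}. An arbitrary absolute is a Polish space, being a $G_\delta$ subset of a metrizable compactum. For the groups considered here, it is as large as a Polish space can be.

\begin{theorem}[(on the topology of a universal absolute)]
\label{th:top}
Let $(G,S)$ be one of the universal pairs of Theorems~{\rm\ref{th:free}} and~{\rm\ref{th:general}}. Then every metrizable Choquet simplex is affinely homeomorphic to a closed face of $\Sigma_S(G)$, and every Polish space is homeomorphic to a closed subset of $\Ab_S(G)$. In particular, the absolute is infinite-dimensional and is not a countable union of compact sets.
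\end{theorem}

\begin{proof}
Every metrizable Choquet simplex is the simplex of tracial states of a unital AF algebra~\cite{Bl}. This is the simplex $\Sigma(\Gamma)$ for the Bratteli diagram $\Gamma$ of the algebra. Every nonempty Polish space is homeomorphic to the set of extreme points of a metrizable Choquet simplex (Choquet; see~\cite{Ha}). The extreme points of a closed face of $\Sigma_S(G)$ form its intersection with the absolute, which is closed in the absolute. For the last assertion, take the Hilbert space $\ell^2$.
\end{proof}

Consequently, countably many continuous families of measures, each parametrized by a locally compact subset of a Euclidean space, cannot exhaust the absolute.

\section{A proposition on subset sums}
\label{sec:sums}

In this section we prove Proposition~\ref{pr:sums}. We place one switch for each edge of the graph and force the switches that are turned on to form a path. Packing many equations into the digits of one sum is the device familiar from reductions to the subset sum problem~\cite{Ka}.

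Fix a rigid switch and a branching graph $\Gamma$. Choose a homomorphism $\lambda\colon A\to\Z$ that is injective on $\alpha(\Xi)$. List the values of $\alpha$ as $\alpha_0,\alpha_1,\dots$, in increasing order of $\lambda$. Subtracting a constant from $\alpha$ changes only $g_N$, so we assume that $\alpha_0=0$. Choose $\theta\in(1,2)$ with $\theta\lambda(\alpha_1)<\lambda(\alpha_i)$ for all $i\ge2$. Label the vertices $v$ of each level by distinct positive integers $\kappa(v)$ whose pairwise ratios are less than~$\theta$.

\begin{claim}
\label{cl:one}
Let $v,v_1,\dots,v_k$ be vertices of one level, not necessarily distinct, and suppose that $\sum_i\kappa(v_i)\alpha(\sigma_i)=\kappa(v)\alpha_1$. Then $\alpha(\sigma_i)\ne0$ for exactly one~$i$, and for this index $\alpha(\sigma_i)=\alpha_1$ and $v_i=v$.
\end{claim}

\begin{proof}
Apply $\lambda$. All terms become nonnegative. Two nonzero terms, or one term with $\alpha(\sigma_i)\notin\{0,\alpha_1\}$, would make the left-hand side too large. So there is a single nonzero term, it has $\alpha(\sigma_i)=\alpha_1$, and $\kappa(v_i)=\kappa(v)$.
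\end{proof}

Enumerate the edges of $\Gamma$ level by level. Put $D_0=0$, and for $e\in E_n$ put
$$N_e=D_n\kappa(e^+)-D_{n-1}\kappa(e^-),$$
where the positive integers $D_1,D_2,\dots$ are chosen as follows. For elements $\xi_e\in\alpha(\Xi)-\alpha(\Xi)$, only finitely many of which are nonzero, we have
\begin{equation}
\label{eq:digits}
\sum_eN_e\xi_e=\sum_{n\ge1}D_nw_n,\qquad
w_n=\sum_{e\in E_n}\kappa(e^+)\xi_e-\sum_{e\in E_{n+1}}\kappa(e^-)\xi_e.
\end{equation}
The element $w_n$ ranges over a finite set $\Omega_n\ni0$ that does not depend on the numbers $D_i$. Fix a norm on $A$ in which nonzero elements have norm at least~$1$. Put $\rho_n=n\,|\Omega_1|\cdots|\Omega_n|$. Choose $D_n$ successively, so large that $N_e\ge N_0$ for all $e\in E_n$ and
$$D_n>\rho_{n-1}+\sum_{i<n}D_i\max_{w\in\Omega_i}\|w\|.$$
Then the following holds.
\begin{itemize}
\item[($*$)] If $w_n$ is the last nonzero term in~\eqref{eq:digits}, then the sum has norm greater than $\rho_{n-1}$. In particular, the sum is zero only if all $w_n$ are zero.
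\end{itemize}

\begin{claim}
The sequence $(N_e)$ is sparse.
\end{claim}

\begin{proof}
By ($*$), at most $\rho_n/n$ elements of $\Phi$ have norm at most $\rho_n$. Given $F$ and $Z$, choose $C$ such that $\|k\zeta-f\|\le Ck$ for all $k\ge1$, $\zeta\in Z$, $f\in F$. Each map $k\mapsto k\zeta-f$ is injective. Therefore at most $|F|\,|Z|\,\rho_n/n$ of the positive integers $k\le\rho_n/C$ have $kZ\cap(F+\Phi)\ne\emptyset$. Let $n$ tend to infinity.
\end{proof}

Fix separators for this sequence, and denote by $Y(\sigma)$ the word~\eqref{eq:frame} that corresponds to states $\sigma=(\sigma_e)$, $e\in E_1\cup\dots\cup E_n$. Order $B$ lexicographically in some basis. For $i=0,1$, let $\Xi_i$ be the set of states that minimize $\beta$ among those with $\alpha(\sigma)=\alpha_i$. We say that $\sigma$ \emph{codes} a path $\pi$ of length $n$ from the root if $\sigma_e\in\Xi_1$ for the edges of $\pi$ and $\sigma_e\in\Xi_0$ for all other edges. Every path of length $n$ has the same number $m_n$ of codes.

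\begin{claim}
\label{cl:code}
Let $\sigma$ code a path ending at $v\in\Gamma_n$. The equivalence class of $Y(\sigma)$ consists exactly of the words $Y(\sigma')$ in which $\sigma'$ codes a path ending at~$v$.
\end{claim}

\begin{proof}
For a code of a path ending at $v$, the first sum in~\eqref{eq:charges} telescopes to $D_n\kappa(v)\alpha_1$, and the second depends only on $n$. So all these words are equivalent.

Conversely, by rigidity, a word equivalent to $Y(\sigma)$ is some $Y(\sigma')$ with the same sums~\eqref{eq:charges}. Apply ($*$) to $\xi_e=\alpha(\sigma'_e)-\alpha(\sigma_e)$, with $\xi_e=0$ beyond level~$n$. Since $\sigma$ codes a path, we obtain
$$\sum_{e\in E_n}\kappa(e^+)\alpha(\sigma'_e)=\kappa(v)\alpha_1,\qquad
\sum_{e\in E_i}\kappa(e^+)\alpha(\sigma'_e)=\sum_{e\in E_{i+1}}\kappa(e^-)\alpha(\sigma'_e)\quad(1\le i<n).$$
Use Claim~\ref{cl:one} for the levels $n,n-1,\dots,1$ in turn. It shows that $\alpha(\sigma'_e)=\alpha_1$ on the edges of a path from the root to $v$, and that $\alpha(\sigma'_e)=0$ on all other edges. Subject to this, $\sum_e\beta(\sigma'_e)\ge\sum_e\beta(\sigma_e)$, with equality only if each $\sigma'_e$ lies in $\Xi_0$ or $\Xi_1$. Equality does hold, so $\sigma'$ codes this path.
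\end{proof}

\begin{proof}[Completing the proof of Proposition~{\rm\ref{pr:sums}}]
Let $X_\Gamma\subset T^\N$ be the set of infinite words that correspond to codes of infinite paths. It is closed, and it is saturated by Claim~\ref{cl:code}. Hence the central measures on $X_\Gamma$ form a closed face of $\Sigma_T(G)$.

By the same claim, a measure on $X_\Gamma$ is central if and only if, for all $n$, the measure of the cylinder of $Y(\sigma)$ depends only on the endpoint $v\in\Gamma_n$ of the coded path. Call this value $h(v)$. The image of the measure on the paths of $\Gamma$ gives mass $m_nh(v)$ to each finite path ending at $v$. So the image is central, and it determines the measure. Every central measure on $\Gamma$ arises in this way: choose a path at random, and then choose the states independently and uniformly in $\Xi_1$ on its edges and in $\Xi_0$ on the other edges. We obtain a continuous affine bijection of our face onto $\Sigma(\Gamma)$. By compactness, it is a homeomorphism.
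\end{proof}

\section{Rigid words}
\label{sec:words}

The purpose of this section is to prove Proposition~\ref{pr:words}. In both cases, the basic change of state exchanges two Thue--Morse words that stand on the two sides of a run of $N$ equal letters. A \emph{rearrangement} of a word is a word obtained by permuting its letters.

\subsection{Eight generators, arbitrary class}

Let $G=\FN_{8,d}$, $d\ge2$, with free generators $a,b,c,p,q,x,y,z$. The separators will be made of the first three letters, and the switch of the other five.

Call a word $w=a^{n_1}b^{n_2}c^{n_3}a^{n_4}b^{n_5}\cdots$ a \emph{spiral} if its runs are nonempty and each run, except possibly the last, has length greater than $2l^3$, where $l$ is the length of the part of $w$ before that run.

\begin{claim}
\label{cl:spiral}
Let $Y$ be a rearrangement of a spiral $w$ with
$$|Y|_{ba}\le|w|_{ba},\qquad|Y|_{cb}\le|w|_{cb},\qquad|Y|_{ac}\le|w|_{ac}.$$
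Then $Y=w$. In particular, $Y\equiv_2w$ implies $Y=w$.
\end{claim}

\begin{proof}
We use induction on the number of runs. The case of at most two runs is clear. Otherwise, after a cyclic renaming of the letters, $w=w'c^{n''}$ with $w'=Pa^nb^{n'}$. Let $k$ be the length of $P$, let $l=k+n$, and let $s\le k$ be the number of letters $c$ in $P$. Let $s'$ be the number of letters $c$ in $Y$ that precede the last~$a$.

The third inequality is the same as $|Y|_{ca}\ge|w|_{ca}$. There are at most $l$ letters~$a$, so $s'l\ge|Y|_{ca}\ge|w|_{ca}\ge sn$. If $s'\le s-1$, this gives $n\le(s-1)k$, which contradicts $n>2k^3$. Hence $s'\ge s$.

At most $|Y|_{ba}\le|w|_{ba}\le kl$ letters $b$ precede the last $a$ of $Y$. Therefore
$$s'(n'-kl)\le|Y|_{cb}\le|w|_{cb}\le s(n'+k).$$
If $s'\ge s+1$, this gives $n'\le(s+1)kl+sk\le2l^3$, again a contradiction. So $s'=s$.

Delete from $Y$ the $n''$ letters $c$ that follow the last $a$. The result $Y'$ is a rearrangement of $w'$, and
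$$|Y'|_{ba}=|Y|_{ba}\le|w'|_{ba},\quad|Y'|_{ca}=|Y|_{ca}\ge|w'|_{ca},\quad|Y'|_{cb}\le|Y|_{cb}\le|w'|_{cb}.$$
By induction, $Y'=w'$. Then $|Y'|_{cb}=|Y|_{cb}$, so no deleted letter precedes a $b$. Thus $Y=w'c^{n''}$.
\end{proof}

Let $U,V$ be the Thue--Morse words of (N3) in the letters $x,y$. Let $\Omega$ be the finite set of pairs $\sigma=(U',V')$ of words such that $U'V'$ is a rearrangement of $UV$. Put
$$W_N(\sigma)=U'p\,z^Nq\,V',\qquad\sigma_0=(U,V),$$
$$\Xi=\{\sigma\in\Omega:\ V'\equiv_{d-2}V,\ \ U'V'\equiv_{d-1}UV\}.$$
Let $C=\gamma_d\cap\langle p,q,x,y,z\rangle$. The retraction $z\mapsto1$ splits $C$ as $A\oplus B$, where $A$ is its kernel on $C$ and $B=\gamma_d\cap\langle p,q,x,y\rangle$.

\begin{claim}
\label{cl:switch8}
The words $W_N(\sigma)$, $\sigma\in\Xi$, form a switch. If $N_0$ is large enough, then for $N\ge N_0$ and $\sigma\in\Omega$ the relation $W_N(\sigma)\equiv_{d-1}W_N(\sigma_0)$ implies $\sigma\in\Xi$.
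\end{claim}

\begin{proof}
Put $\delta=qV'(qV)^{-1}$. If $V'\equiv_{d-2}V$, then $\delta\in\gamma_{d-1}$, and (N4) gives
\begin{equation}
\label{eq:eight}
W_N(\sigma)=\beta(\sigma)\,W_N(\sigma_0)\,\alpha(\sigma)^N,
\end{equation}
where $\alpha(\sigma)=[z,\delta]\in A$ and $\beta(\sigma)=U'pqV'(UpqV)^{-1}$. Modulo $\gamma_d$, the element $V'V^{-1}$ is central, so $\beta(\sigma)$ is congruent to $U'V'(UV)^{-1}$. Thus $\beta(\sigma)\in\gamma_d$ exactly when $\sigma\in\Xi$, and in that case $\beta(\sigma)\in B$. We have $\alpha(\sigma_0)=0$. By (N3), the pair $(V,U)$ lies in $\Xi$ and has $\delta\notin\gamma_d$. By (N2), the value of $\alpha$ at this pair is nonzero. So we have a switch.

The relation $W_N(\sigma)\equiv_{d-1}W_N(\sigma_0)$ says that $z^N\delta^{-1}z^{-N}=(Up)^{-1}U'p$ in $\FN_{8,d-1}$. If $\delta\notin\gamma_{d-1}$, then by (N2) this holds for at most one $N$. Take $N_0$ larger than these finitely many values. Then $\delta\in\gamma_{d-1}$, and~\eqref{eq:eight} shows that $\sigma\in\Xi$.
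\end{proof}

Given any sequence $N_i\ge N_0$, we take separators $Q_i=a^{n_i}b^{n_i'}c^{L_i}$. Each exponent is chosen greater than $2l^3$, where $l$ is the length of the whole part of the word~\eqref{eq:frame} before that run, switches included.

\begin{claim}
\label{cl:frame8}
Every word $Y$ equivalent to a word~\eqref{eq:frame} has the form
$$Q_1W_{N_1}(\sigma_1')\cdots Q_jW_{N_j}(\sigma_j'),\qquad\sigma_i'\in\Omega.$$
\end{claim}

\begin{proof}
Fix one of the five letters of the switch, say $e$, and delete the other four from both words. In the word~\eqref{eq:frame}, each remaining $e$ stands between a run of $c$'s and the next run of $a$'s, or at the end. So this word becomes a spiral if $e$ is replaced by $a$, and also if $e$ is replaced by $c$. By (N1) and Claim~\ref{cl:spiral}, the two substitutions turn $Y$ into the same two spirals. The letters $e$ occupy exactly the places at which these spirals differ. Hence they have the same positions relative to $a,b,c$ in both words. It follows that $Y=Q_1Y_1\cdots Q_jY_j$, where $Y_i$ is a rearrangement of $W_{N_i}(\sigma_i)$.

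For two letters $e,e'$ of the switch, the number of subsequences $ee'$ that meet two different words $Y_i$ is the same as in~\eqref{eq:frame}. By (N1), therefore,
$$\sum_i|Y_i|_{ee'}=\sum_i|W_{N_i}(\sigma_i)|_{ee'}.$$
The right-hand side is zero for $ee'=qp$, $zp$, $qz$. So in each $Y_i$ the letter $p$ precedes $q$, and all letters $z$ lie between them. For $e=x,y$, the difference $|Y_i|_{eq}-|Y_i|_{ep}$ is the number of letters $e$ between $p$ and $q$. These nonnegative numbers have sum zero over $i$, so they all vanish.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{pr:words}} for $\FN_{8,d}$]
It remains to choose the numbers $L_i$ so that all $\sigma_i'$ in Claim~\ref{cl:frame8} lie in $\Xi$. Suppose that $i$ is the last index with $\sigma_i'\notin\Xi$. In the quotient $G/C$, all states from $\Xi$ give the same element, so the parts of the two words after the $i$th switch cancel. We get
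$$P'c^{L_i}W_{N_i}(\sigma_i')=Pc^{L_i}W_{N_i}(\sigma_0)\quad\text{in }G/C,$$
where the words $P,P'$ range over a finite set that is known before $L_i$ is chosen. Thus
\begin{equation}
\label{eq:Li}
c^{L_i}\delta c^{-L_i}\in P^{-1}P'C,\qquad\delta=W_{N_i}(\sigma_0)W_{N_i}(\sigma_i')^{-1}.
\end{equation}
Here $\delta\in\langle p,q,x,y,z\rangle$, and $\delta\notin\gamma_d$ by Claim~\ref{cl:switch8}.

The cosets $c^L\delta c^{-L}C$ are pairwise distinct. Indeed, if $c^k\delta c^{-k}=\delta\varphi$ with $\varphi\in C$, then the retraction $c\mapsto1$ gives $\varphi=1$, and (N2) gives $k=0$. So~\eqref{eq:Li} is possible for only finitely many values of $L_i$, and we choose $L_i$ larger than all of them.
\end{proof}

\subsection{Two generators, class at least six}

Let $G=\FN_{2,d}$, $d\ge6$, with free generators $a,b$. There are no spare letters now, and the letters are kept in place by nonnegative polynomials.

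The \emph{height} of an occurrence of $a$ in a word is the number of letters $b$ before it. The \emph{position} of an occurrence of $b$ is the number of letters $a$ before it. For a polynomial $f$, let $I_f(W)$ be the sum of the values of $f$ at the heights of all letters $a$ of $W$. If $f(y)=\binom yi$, then $I_f(W)=|W|_{b^ia}$. So, by (N1), $I_f$ is invariant under $\equiv_k$ whenever $\deg f<k$.

\begin{claim}
\label{cl:pin}
Let $f\ne0$ be a polynomial of degree less than $k$ that is nonnegative on $\{0,\dots,M\}$. Let $W^0$ contain $M$ letters $b$, and let $I_f(W^0)\le C$. If $W\equiv_kW^0$, then the positions of corresponding letters $b$ in $W$ and $W^0$ differ by at most a constant that depends only on $f$, $M$, and $C$.
\end{claim}

\begin{proof}
Let $n_y$ be the number of letters $a$ of height $y$. If $f(y)>0$, then $n_y\le C/f(y)$ in both words. For a zero $y_0$ of $f$, choose a polynomial $g$ of degree less than $k$ that equals $1$ at $y_0$ and $0$ at the other zeros. The equality $I_g(W)=I_g(W^0)$ bounds the difference between the two values of $n_{y_0}$. Finally, the position of the $i$th letter $b$ is $n_0+\dots+n_{i-1}$.
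\end{proof}

Let $H=\langle ab,ba\rangle$, and put
$$A=\{[a,\delta]:\delta\in\gamma_{d-1}\},\qquad B=H\cap\gamma_d.$$
The map $\delta\mapsto[a,\delta]$ is a homomorphism $\gamma_{d-1}\to\gamma_d$. By (N2), its kernel is $\gamma_d$.

\begin{claim}
\label{cl:AB}
The subgroups $A$ and $B$ intersect trivially.
\end{claim}

\begin{proof}
The rational Lie algebra of $G$ is the free Lie algebra on $X=\log a$ and $Y=\log(ab)$, truncated above degree $d$. Put $X_i=(\ad Y)^iX$. By Lazard's elimination theorem~\cite{Re}, in the free Lie algebra the elements $X_0,X_1,\dots$ freely generate a subalgebra that contains all homogeneous elements of degree at least $2$. In particular, $Y$ and $X_1$ are free generators of a subalgebra, and its homogeneous elements of degree at least $2$ are Lie polynomials in $X_1,X_2,\dots$.

The Lie algebra of $H$ is generated by $Y$ and by $\log(ba)-Y=e^{-\ad X}Y-Y$. The latter equals $X_1$ plus terms of higher degree. Since $Y$ and $X_1$ are free, the lowest term of a nonzero element of this algebra is a Lie polynomial in $Y$ and $X_1$. Hence the logarithm of an element of $B$ is a Lie polynomial in $X_1,X_2,\dots$. The logarithm of an element of $A$ is $[X_0,D]$, where $D$ is homogeneous of degree $d-1$. The substitution $X_0\mapsto0$, $X_i\mapsto X_i$ for $i\ge1$, fixes elements of the first kind and annihilates elements of the second.
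\end{proof}

Let $U,V$ be the Thue--Morse words of (N3) in $a,b$. They lie in the set $\{ab,ba\}^m$ of concatenations of $m=2^{d-3}$ words $ab$ or $ba$. Let $\Xi$ be the set of pairs $\sigma=(U',V')$ of words from $\{ab,ba\}^m$ with $V'\equiv_{d-2}V$ and $U'V'\equiv_{d-1}UV$. Put
$$W_N(\sigma)=U'a^NV',\qquad\sigma_0=(U,V).$$
By (N4), equation~\eqref{eq:switch} holds with $g_N=W_N(\sigma_0)$ and
$$\alpha(\sigma)=[a,V'V^{-1}]\in A,\qquad\beta(\sigma)=U'V'(UV)^{-1}\in B.$$
Both maps vanish at $\sigma_0$. By (N3), the pair $(V,U)$ is a state at which $\alpha$ is nonzero. So we have a switch. We now choose $N_0$.

\begin{claim}
\label{cl:inner}
There is $N_0$ such that, for all $N\ge N_0$ and $R\ge0$, every word $W\equiv_{d-1}a^RW_N(\sigma_0)a^R$ equals $a^RW_N(\sigma)a^R$ for some $\sigma\in\Xi$.
\end{claim}

\begin{proof}
The polynomial $f(y)=y(y-m)^2(2m-y)$ has degree $4<d-1$ and vanishes at the heights of the three long runs. By Claim~\ref{cl:pin}, the letters $b$ are displaced by at most a constant $R_0$, independent of $N$ and $R$. Adding letters $a$ at both ends, we may assume that $R\ge R_0$. For $N\ge2R_0$, we then have
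$$W=a^{R-R_0}\,W'\,a^n\,W''\,a^{R-R_0},\qquad n=N-2R_0,$$
where $W'$ and $W''$ are rearrangements of $\tilde U=a^{R_0}Ua^{R_0}$ and $\tilde V=a^{R_0}Va^{R_0}$. In $\FN_{2,d-1}$,
$$\tilde U^{-1}W'=a^n\bigl(\tilde V(W'')^{-1}\bigr)a^{-n}.$$
There are finitely many pairs $(W',W'')$. By (N2), a pair with $W''\not\equiv_{d-2}\tilde V$ satisfies this equation for at most one $n$. So, if $N_0$ is large, then $W''\equiv_{d-2}\tilde V$, and hence $W'\equiv_{d-2}\tilde U$.

Let $t_1,\dots,t_m$ be the positions of the letters $b$ in $W'$. The sum
$$J=\sum_{i=1}^m(t_i-R_0-i)(t_i-R_0-i+1)$$
has nonnegative terms. It vanishes exactly when $W'\in a^{R_0}\{ab,ba\}^ma^{R_0}$. It is determined by the numbers
$$|W'|_{ab}=\sum_it_i,\qquad|W'|_{aab}=\sum_i\binom{t_i}2,\qquad|W'|_{abb}=\sum_i(m-i)t_i.$$
Since $d-2\ge3$, it takes the same value on $W'$ as on $\tilde U$, namely zero. The same argument applies to $W''$.

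Thus $W=a^RU'a^NV'a^R$ with $U',V'\in\{ab,ba\}^m$ and $V'\equiv_{d-2}V$. Finally, (N4) gives $U'V'\equiv_{d-1}UV$.
\end{proof}

\begin{claim}
\label{cl:outer}
Let $\Phi$ be the set associated with a sparse sequence, let $P$ be a word, and let $N\ge N_0$. There is $L$ with the following property. If $k\ge0$, $\varphi\in\Phi+B$, and a word $Y$ represents the element $Pa^LW_N(\sigma_0)a^k\cdot\varphi$, then $Y$ ends with $W_N(\sigma)a^k$ for some $\sigma\in\Xi$.
\end{claim}

\begin{proof}
Let $P$ contain $M$ letters $b$. Since $\varphi\in\gamma_d$, we have $Y\equiv_{d-1}Pa^LW_N(\sigma_0)a^k$. Apply Claim~\ref{cl:pin} with $f(y)=(y-M)^2(M+2m-y)$, which vanishes at the heights of the runs $a^L$ and $a^k$. The letters $b$ are displaced by at most a constant $R$ that depends only on $P$ and $N$. Appending letters $a$, we may assume that $k\ge R$. For $L\ge2R$, we obtain
$$Y=P'a^nWa^{k-R},\qquad n=L-2R,$$
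where $P'$ is a rearrangement of $Pa^R$ and $W$ is a rearrangement of $W^0=a^RW_N(\sigma_0)a^R$. There are finitely many pairs $(P',W)$, and they do not depend on $L$, $k$, or $\varphi$. With $\delta=W^0W^{-1}$, the hypothesis becomes
\begin{equation}
\label{eq:outer}
a^n\delta a^{-n}=(Pa^R)^{-1}P'\varphi^{-1}.
\end{equation}
We choose $n$ so as to exclude all pairs with $\delta\notin\gamma_d$.

If $\delta\notin\gamma_{d-1}$, apply (N2) in $\FN_{2,d-1}$, where $\varphi$ is trivial. It shows that~\eqref{eq:outer} is possible for at most one $n$.

If $\delta\in\gamma_{d-1}\setminus\gamma_d$, then $a^n\delta a^{-n}=\delta\zeta^n$, where $\zeta=[a,\delta]$ is a nonzero element of $A$. So~\eqref{eq:outer} is possible only if $\delta^{-1}(Pa^R)^{-1}P'$ lies in $A\oplus B$. Let $f_0$ be its component in $A$. Projecting~\eqref{eq:outer} to $A$, we get $n\zeta\in f_0+\Phi$.

By sparseness, infinitely many $n$ avoid all these conditions, and we fix one that also avoids the finitely many values from the first case. Then $\delta\in\gamma_d$, that is, $W\equiv_{d-1}W^0$. Now Claim~\ref{cl:inner} applies.
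\end{proof}

\begin{proof}[Completing the proof of Proposition~{\rm\ref{pr:words}}]
Given a sparse sequence, define words $P_i$ by induction. Let $P_0$ be empty, and let $P_i=P_{i-1}a^{L_i}W_{N_i}(\sigma_0)$, where $L_i$ is given by Claim~\ref{cl:outer} for $P=P_{i-1}$ and $N=N_i$. The separators are $Q_i=a^{L_i}$.

Let $Y$ be equivalent to a word~\eqref{eq:frame}. Then $Y$ represents $P_j\varphi$, where $\varphi=\sum_{i\le j}(N_i\alpha(\sigma_i)+\beta(\sigma_i))\in\Phi+B$. By Claim~\ref{cl:outer} with $k=0$, we have $Y=Y'W_{N_j}(\sigma_j')$. The word $Y'$ represents $P_{j-1}a^{L_j}\varphi'$, where
$$\varphi'=\varphi-N_j\alpha(\sigma_j')-\beta(\sigma_j')\in\Phi+B.$$
Apply the claim to $Y'$ with $k=L_j$, and continue in the same way. Each term $N_i\alpha(\sigma_i')$ is subtracted only once, so the central factor stays in $\Phi+B$. After $j$ steps, the remaining word is a rearrangement of $a^{L_1}$, and hence equals $a^{L_1}$. Therefore $Y$ has the form~\eqref{eq:frame}.
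\end{proof}

\section{The adic shift}
\label{sec:adic}

Universality has a dynamical form as well. Fix a linear order on $S$, and compare two equivalent words by their last differing letters. This orders each class of infinite words that differ by the replacement of an initial word with an equivalent one. The \emph{adic shift} takes an infinite word to its successor. In the same way, one defines the adic shift of a branching graph in which the edges entering each vertex are ordered.

\begin{corollary}
Let $(G,S)$ be the group $K$ with $S=\{a,b,b'\}$, or one of the pairs constructed in Theorem~{\rm\ref{th:general}(a)}. Order $S$ so that $b<b'$. Then every ergodic automorphism of a nonatomic Lebesgue probability space is isomorphic to the adic shift of $(G,S)$ with respect to some measure from $\Ab_S(G)$.
\end{corollary}

\begin{proof}
By Vershik's realization theorem~\cite{V}, such an automorphism is isomorphic to the adic shift of an ordered branching graph $\Gamma$ with an ergodic central measure. Carry out the construction of Section~\ref{sec:sums} for the switch of the Example, with $\lambda$ the identity. Enumerate the edges of each level compatibly with the given orders. The sets $\Xi_0=\{0\}$ and $\Xi_1=\{1\}$ have one element each. So the coding is a homeomorphism of the path space of $\Gamma$ onto the saturated set $X_\Gamma$, and it preserves tail equivalence in both directions.

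Take two distinct tail equivalent paths, and let $e<e'$ be their edges at the last level where they differ. The last differing letter of their codes is the final letter of the switch of $e'$. It is $b'$ for the path through $e'$ and $b$ for the other path. Hence the coding preserves the order and conjugates the two adic shifts. It takes the given measure to an extreme point of a face of $\Sigma_S(G)$, that is, to a point of the absolute.
\end{proof}

In particular, on the dynamic graph of the single group $K$, whose levels grow polynomially, the absolute contains measures of every entropy.

\end{document}
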